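\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{times,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\newcommand{\mg}{\mathfrak{g}} \newcommand{\mh}{\mathfrak{h}}
\newcommand{\mb}{\mathfrak{b}} \newcommand{\mn}{\mathfrak{n}}
\newcommand{\mC}{\mathfrak{C}} \newcommand{\su}{\mathfrak{su}}
\newcommand{\C}{\mathbb{C}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}} \newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}} \newcommand{\cV}{\mathcal{V}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\title{Random words, tensor powers, large rank, total variation}
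\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $k$, the RSK shape of a random word of length $N$ in $k$ letters
converges to the spectrum of a traceless GUE matrix. We show that, once the
shape is centered and spread over its lattice cell, the total variation
distance between the two has order exactly $\min(1,k^2/\sqrt N)$, uniformly in
$k$ and $N$. We also find the limit of this distance when $N$ is comparable to
$k^4$. The upper bound is a case of a Berry--Esseen theorem for tensor powers.
If $W$ is any non-trivial irreducible representation of any compact simple Lie
algebra $\mg$, then the highest weight of a random summand of $W^{\otimes N}$
is within $C(\dim\mg)/\sqrt N$ of its Gaussian limit, in the same sense. The
constant $C$ depends on neither $\mg$ nor $W$. Reducible representations cost
one explicit extra factor.
\end{abstract}

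How long must a random word be before its shape can pass for the spectrum of a
random matrix? Choose $N$ letters independently and uniformly from an alphabet
of size $k$, and let $\lambda=(\lambda_1,\dots,\lambda_k)$ be the shape that the
Robinson--Schensted--Knuth (RSK) algorithm assigns to the word. Johansson
\cite{Johansson}, confirming a conjecture of Tracy and Widom \cite{TW}, showed
that if $k$ is fixed, then $\lambda$ converges after centering and scaling to
the spectrum of a traceless $k\times k$ GUE matrix. Kuperberg \cite{Kuperberg}
obtained this as a local limit theorem, and extended it from the defining
representation of $\su(k)$ to any non-trivial representation $W$ of a compact
simple Lie algebra $\mg$. (Biane \cite{Biane93} had earlier found a closely
related estimate.) In these theorems $\mg$ and $W$ are held fixed while
$N\to\infty$, so they do not answer the question.

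Later work has refined them in three directions. Tate and Zelditch \cite{TZ} and
Postnova and Reshetikhin \cite{PR} studied pointwise asymptotics of
multiplicities, into the range of large deviations, still for fixed $\mg$ and
$W$. Deslandes and Houdr\'e \cite{DH}, revisiting work of Houdr\'e and Talata
\cite{HT}, proved the rate $C(k)(\log N)^2/\sqrt N$ in Kolmogorov distance for
the sums $\lambda_1+\dots+\lambda_j$; the rate $1/\sqrt N$ appears in \cite{HT}
for two letters. Finally, for growing alphabets there are limit theorems for the
first few rows \cite{Johansson,BH} and for the global profile
\cite{Biane01,Meliot}. We know of no earlier bound on the whole distribution
that is sharp in $k$, nor of one that is uniform in $W$.

The answer to the question is that $N$ must be large compared to $k^4$. To
compare a discrete law with a continuous one, we spread each atom over a lattice
cell, as Carter \cite{Carter} and Ouimet \cite{Ouimet} did for the multinomial
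distribution. Put
\[
\xi_a=\lambda_a-\frac Nk+\frac{k+1}2-a ,
\]
and let $U$ be an independent uniform point of
$\{u\in\R^k:\sum u_a=0,\ |u_a-u_{a'}|\le1\}$. Let $M$ be a traceless Hermitian
matrix with density proportional to $e^{-\Tr M^2/2}$, and let $\Xi$ be the
spectrum of $\sqrt{N/k}\,M$ in decreasing order. Throughout, $C$ and $c$ are
positive \emph{absolute} constants that may change from line to line, and $\TV$
is the largest difference between the probabilities of an event.

\begin{theorem}\label{th:words}
Let $\tau(k,N)=\TV(\xi+U,\Xi)$. For all $k\ge2$ and $N\ge1$,
\[
c\min\Bigl(1,\frac{k^2}{\sqrt N}\Bigr)\le\tau(k,N)\le
C\min\Bigl(1,\frac{k^2}{\sqrt N}\Bigr).
\]
If $k\to\infty$ and $k^2/\sqrt N\to t\in[0,\infty]$, then
$\tau(k,N)\to\erf\bigl(t/(4\sqrt6)\bigr)$.
\end{theorem}

In particular the word and the matrix can be coupled so that, except with
probability $Ck^2/\sqrt N$, the vector $\xi$ is \emph{exactly} the lattice point
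nearest to $\Xi$.

Our main result is that the upper bound holds in the generality of Kuperberg's
theorem. Let $W$ be a non-trivial finite-dimensional unitary representation of a
compact simple Lie algebra $\mg$. Choose a dominant weight $\lambda$ with
probability proportional to the dimension of its isotypic summand in
$W^{\otimes N}$. Let $\delta$ be half the sum of the positive roots, and let $U$
be an independent uniform point in the Voronoi cell of the root lattice. Let
$\Xi$ be the dominant conjugate of a centered Gaussian vector in $\mg^*$ with
covariance $-N\Tr_W(XY)/\dim W$, for $X,Y\in\mg$. Finally let $\beta$ be the
largest eigenvalue of the quadratic Casimir operator on $W$ divided by its mean
eigenvalue. Thus $\beta=1$ if $W$ is irreducible.

\begin{theorem}\label{th:main}
For all $\mg$, $W$, and $N\ge1$,
\[
\TV(\lambda+\delta+U,\ \Xi)\le C\,(\dim\mg)\sqrt{\frac\beta N}.
\]
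\end{theorem}

By Theorem~\ref{th:words}, the dependence on $\dim\mg$ and $N$ is optimal. The
smoothing can be dropped for linear statistics.

\begin{corollary}\label{co:half}
For every half-space $H$ in the space of weights,
\[
\bigl|\Pr[\lambda+\delta\in H]-\Pr[\Xi\in H]\bigr|
\le C\,(\dim\mg)\sqrt{\beta/N}.
\]
\end{corollary}

For words, this gives the Kolmogorov rate $Ck^2/\sqrt N$ for the longest weakly
increasing subsequence and for every sum of rows. For fixed $k$ the shift by
$\delta$ only costs $O(N^{-1/2})$, so for uniform letters the factor
$(\log N)^2$ in \cite{DH} can be removed.

The proof of Theorem~\ref{th:main} has two parts. Section~\ref{s:char} bounds
irreducible characters away from the center, uniformly in the group and the
representation. Section~\ref{s:local} turns that bound into a local limit
theorem. It uses Parseval's identity on a complexified torus, where the error
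becomes an expectation over the spectrum of a complex Gaussian matrix.
Section~\ref{s:words} returns to words and proves the rest of
Theorem~\ref{th:words}.

\section{Characters}
\label{s:char}

Let $G$ be the simply connected group of $\mg$. Fix an invariant inner product
on $\mg$, use it to identify $\mg$ with $\mg^*$, and extend it bilinearly to
$\mg_\C$. The Hermitian norm on $\mg_\C$ is written $|Z|$. Weights lie in a
Cartan subalgebra $\mh\subset\mg$, and $\exp x$ acts on a vector of weight $\nu$
by $e^{i\ip{\nu,x}}$. Write $\Phi_+\subset\Phi$ for the positive roots and the
roots, $\Omega$ for the Weyl group, $\mC$ for the open dominant chamber, and
$\Lambda$ for the root lattice. Let
\[
D=\dim\mg,\qquad r=\dim\mh,\qquad m=|\Phi_+|,\qquad
\Gamma=\{\gamma\in\mh:\ip{\gamma,\Lambda}\subset2\pi\Z\}.
\]
Then $D=r+2m$, and $\exp\Gamma$ is the center of $G$.

Let $b$ be the length of a long root and let $X_1,\dots,X_D$ be an orthonormal
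basis of $\mg$. The Casimir eigenvalue $K$ of the adjoint representation
satisfies
\[
\sum_a|[X_a,X]|^2=K|X|^2,\qquad
\sum_{\alpha\in\Phi}\ip{\alpha,x}^2=K|x|^2,\qquad K=h^\vee b^2,
\]
where $h^\vee$ is the dual Coxeter number. The list of simple Lie algebras shows
that $r^2\le D\le2(h^\vee)^2$.

\subsection{Moments}

Let $W$ be irreducible with highest weight $\mu$, and let $\rho$ be the
normalized trace on $W$. As in \cite{Kuperberg}, we view the self-adjoint
generators as random variables in the state $\rho$. Suppose that $X\in\mg$ acts
by $iA(X)$, extend $A$ complex linearly, and put $A_a=A(X_a)$. There is a number
$v\ge0$, the \emph{variance} of $W$, such that $\rho(A(X)A(Y))=v\ip{X,Y}$. By
Schur's lemma and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cas}
\sum_aA_a^2=vD=|\mu+\delta|^2-|\delta|^2,\qquad
\|A(Z)\|\le\sqrt{vD}\,|Z|\quad(Z\in\mg_\C).
\end{equation}
In particular every weight has length at most $\sqrt{vD}$. Write
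$\|B\|_2^2=\rho(B^*B)$. Then
\[
vKD=\sum_{a,a'}\|[A_a,A_{a'}]\|_2^2\le4\sum_{a,a'}\|A_aA_{a'}\|_2^2=4(vD)^2 .
\]
So every non-trivial irreducible representation has Casimir eigenvalue at least
$K/4$. If one of them has variance at most $1$, it follows that
\begin{equation}\label{e:scales}
b^2\le K\le4D,\qquad b^2\le6\sqrt D,\qquad
|\gamma|\ge2\pi/b\ge D^{-1/4}\quad(0\ne\gamma\in\Gamma).
\end{equation}

Equation~\eqref{e:cas} bounds the kurtosis of $A(X)$ by $D$. We need a little
more.

\begin{lemma}\label{l:four}
If $v=1$, then $\rho(A(X)^4)\le C\sqrt D\,|X|^4$ for all $X\in\mg$.
\end{lemma}
\begin{proof}
The Casimir operator of the representation $\End W$ has quadratic form
$\sum_a\|[A_a,B]\|_2^2$. Its kernel consists of the scalars, and its other
eigenvalues are at least $K/4$. Hence
\[
\|B-\rho(B)\|_2^2\le\frac4K\sum_a\|[A_a,B]\|_2^2 .
\]
Take $|X|=1$ and $B=A(X)^2$. The Leibniz rule gives
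$\|[A_a,B]\|_2\le2\|A([X_a,X])A(X)\|_2$. The singular values of $\ad X$ are at
most $b$, so $\sum_aA([X_a,X])^2\le b^2D$ as operators. Therefore
$\rho(A(X)^4)-1\le16b^2D/K=16D/h^\vee$.
\end{proof}

\subsection{Decay away from the center}

Let $\nu$ be a random weight of $W$, chosen according to multiplicity. The
normalized character is $\phi(z)=\E e^{i\ip{\nu,z}}$ for $z\in\mh_\C$. Let
$d(x)$ be the distance from $x\in\mh$ to $\Gamma$.

\begin{lemma}\label{l:gap}
If $v=1$ and $x\in\mh$, then $1-|\phi(x)|^2\ge c\min(d(x)^2,D^{-1/2})$.
\end{lemma}
\begin{proof}
For $g\in G$ acting on $W$, let $\ell(g)=(1-|\rho(g)|^2)^{1/2}$. This is the
distance from $g$ to the scalars in the norm $\|\cdot\|_2$, so
\[
\ell(hgh^{-1}g^{-1})\le\|hg-gh\|_2\le2\ell(g).
\]
If $u$ and $u'$ are independent random eigenvalues of $A(X)$, then
\[
\ell(\exp X)^2=\E[1-\cos(u-u')]\ge|X|^2-\rho(A(X)^4).
\]
By Lemma~\ref{l:four} this is at least $|X|^2/2$ when $|X|\le t_0=cD^{-1/4}$. We
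take $c\le1/3$.

Let $g=\exp x$ and $t=\min(d(x),t_0)$, and assume that $t>0$. We claim that some
commutator $hgh^{-1}g^{-1}$ has Riemannian distance at least $t$ from the
identity. Since $G$ is connected, some commutator then has distance exactly $t$.
It equals $\exp X$ with $|X|=t$, so $\ell(g)^2\ge t^2/8$, which proves the
lemma.

Suppose that the claim fails. Let $\Gamma_0\subset\Gamma$ be the kernel of
$\exp$ on $\mh$, which is $2\pi$ times the coroot lattice. For each
$\sigma\in\Omega$, the element $\exp(\sigma x-x)$ is one of the commutators.
Hence $\sigma x-x\equiv x_\sigma$ modulo $\Gamma_0$ for some $x_\sigma\in\mh$
with $|x_\sigma|<t$. The vector $x_{\sigma\sigma'}-\sigma x_{\sigma'}-x_\sigma$
lies in $\Gamma_0$ and is shorter than $3t$, so it vanishes by \eqref{e:scales}.
Averaging over $\sigma'$ gives $x_\sigma=\bar x-\sigma\bar x$, where $\bar x$ is
the mean of the $x_\sigma$. Thus $x+\bar x$ is fixed by $\Omega$ modulo
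$\Gamma_0$. The simple coroots are a basis of the coroot lattice, so the simple
reflections show that $\ip{\alpha,x+\bar x}\in2\pi\Z$ for each simple root
$\alpha$. Then $x+\bar x\in\Gamma$ and $d(x)\le|\bar x|<t$, a contradiction.
\end{proof}

A fixed gap is not enough for our purposes. When the variance is normalized, the
volume of $G$ grows without bound with the highest weight, and it has to be
offset by a power law.

\begin{theorem}\label{th:char}
If $W$ is irreducible with variance $v$, and $x,y\in\mh$ with $vD|y|^2\le1$,
then
\[
|\phi(x+iy)|^2\le e^{4v|y|^2}\bigl(1+vD\,d(x)^2\bigr)^{-c/D}.
\]
\end{theorem}

Avni, Glazer, Keevash, and Lifshitz \cite{AGKL} recently proved bounds on the
characters of classical groups by powers of their degrees, with essentially
optimal exponents. Theorem~\ref{th:char} is more elementary and serves a
different need: it detects the distance from the center on a scale that shrinks
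as the highest weight grows.

\begin{proof}
The case $v=0$ is trivial. Otherwise we rescale the inner product so that $v=1$.
Put $z=x+iy$, $t=D\,d(x)^2$, and $\ell^2=1-|\phi(x)|^2$. The variable
$\ip{\nu,y}$ has mean $0$, variance $|y|^2$, and modulus at most $1$, while
$e^{i\ip{\nu,x}}$ has variance $\ell^2$. Expanding $e^{-\ip{\nu,y}}$ to first
order gives
\[
|\phi(z)|\le|\phi(x)|+\ell|y|+|y|^2\le1-\ell^2/4+2|y|^2 .
\]
So by Lemma~\ref{l:gap},
\begin{equation}\label{e:mid}
|\phi(z)|^2\le\exp\Bigl(4|y|^2-\frac cD\min(t,\sqrt D)\Bigr).
\end{equation}
We will also show that, for an absolute constant $C'\ge1$,
\begin{equation}\label{e:far}
t\,|\phi(z)|^2\le C'D^8 .
\end{equation}
These two bounds suffice. If $t\le(C'D^8)^2$, then
$\log(1+t)\le C\min(t,\sqrt D)$ and we use \eqref{e:mid}. Otherwise
\eqref{e:far} gives $|\phi(z)|^2\le t^{-1/2}\le(1+t)^{-1/4}$.

Expand $\mu$ in the fundamental weights. Let $n\ge1$ be the largest coefficient
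and let $\omega$ be its fundamental weight. By the Weyl dimension formula,
\[
\frac{\dim V_{\mu-\omega}}{\dim V_\mu}
=\prod_{\alpha\in\Phi_+}\Bigl(1-\frac{\ip{\omega,\alpha}}{\ip{\mu+\delta,\alpha}}\Bigr)
\ge1-\frac mn .
\]
Fix a root $\alpha$. Since $V_\omega$ is a faithful representation of $\mg$, it
has two weights $\nu_0$ and $\nu_0-\alpha$. By the Borel--Weil theorem, the
Cartan product $V_\omega\times V_{\mu-\omega}\to V_\mu$ is multiplication of
sections of line bundles on the flag variety, so it has no zero divisors. Thus
the multiplicities of $\nu$ and of $\nu-\alpha$ in $V_\mu$ are both at least the
multiplicity of $\nu-\nu_0$ in $V_{\mu-\omega}$. Consequently the law of a
random weight of $W$ differs from its translate by $\alpha$ by at most $2m/n$ in
the $\ell^1$ norm. Since $|\alpha||y|\le2$, we obtain
\[
|1-e^{i\ip{\alpha,z}}|\,|\phi(z)|\le2e^3m/n,\qquad
|1-e^{i\ip{\alpha,z}}|\ge2e^{-1}|\sin(\ip{\alpha,x}/2)| .
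\]
Let $\epsilon$ be the largest distance from $\ip{\alpha,x}$ to $2\pi\Z$ as
$\alpha$ runs over the simple roots. We have shown that
$n\epsilon|\phi(z)|\le CD$.

There is a $\gamma\in\Gamma$ with $|\ip{\alpha,x-\gamma}|\le\epsilon$ for all
simple $\alpha$. Also $\ip{\alpha,\mu+\delta}\le nb^2\le nK$ for these $\alpha$.
Every positive root is a sum of at most $D$ simple roots, so summing squares
over $\Phi$ gives
\[
K\,d(x)^2\le D^3\epsilon^2,\qquad KD\le K|\mu+\delta|^2\le D^3n^2K^2 .
\]
Hence $t\le D^6n^2\epsilon^2$, and \eqref{e:far} follows.
\end{proof}

\section{Uniform local limits}
\label{s:local}

It is convenient to let the tensor factors differ. Let $W_1,\dots,W_N$ be
irreducible representations with variances $v_j\le1$, not all zero, and put
$s=\sum_jv_j$. The objects $A_j$, $\nu_j$, $\phi_j$, and $\mu_j$ belong to
$W_j$. Define an invariant cubic form on $\mg_\C$ by
\[
T(Z)=\sum_j\rho(A_j(Z)^3).
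\]
Let $L=\delta+\sum_j\mu_j+\Lambda$ and $L_+=L\cap\mC$. The set $L$ is invariant
under $\Omega$. For $\xi=\lambda+\delta\in L_+$, let $P(\xi)$ be the fraction of
the dimension of $\bigotimes_jW_j$ that is isotypic of highest weight $\lambda$.

Let $\Xi_s$ be the dominant conjugate of a centered Gaussian vector in $\mg$
with variance $s$ in each coordinate. By the Weyl integration formula, its
density on $\mC$ is a constant times $\Delta(\xi)^2e^{-|\xi|^2/2s}$, where
$\Delta(\xi)=\prod_{\alpha\in\Phi_+}\ip{\alpha,\xi}$. We call this density $e_s$
and extend it to $\mh$ by the same formula. Put $q(\xi)=(\det\Lambda)e_s(\xi)$,
where $\det\Lambda$ is the covolume of $\Lambda$.

\begin{theorem}\label{th:local}
There is an absolute constant $C_0$ such that if $s\ge C_0D^2$, then
\[
\sum_{\xi\in L_+}\Bigl|P(\xi)-q(\xi)\Bigl(1+\frac{T(\xi)}{6s^3}\Bigr)\Bigr|
\le\frac{CD^2}s .
\]
\end{theorem}

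The proof uses a truncated lattice version of the Segal--Bargmann isometry
\cite{Bargmann}, which Hall \cite{Hall} extended to compact groups. Identities
of Parseval type for the $\chi^2$ distance to a Gaussian also appear in the work
of Bobkov, Chistyakov, and G\"otze \cite{BCG}.

\subsection{Gaussian integrals}

If $H$ is a real harmonic polynomial on $\mh$, homogeneous of degree $n$, let
$[H]$ be the number $H(\partial)H$. The following formulas are classical; the
last is Hecke's identity.
\begin{gather}
\int_\mh H^2e^{-|\xi|^2/2s}\,d\xi=(2\pi s)^{r/2}s^n[H],\qquad
\int_{\mh_\C}|H|^2e^{-s|z|^2}\,dz=(\pi/s)^rs^{-n}[H],\label{e:fock}\\
\int_\mh H(\xi)e^{i\ip{\xi,z}-|\xi|^2/2s}\,d\xi
=(2\pi s)^{r/2}H(isz)e^{-s\ip{z,z}/2}.\label{e:hecke}
\end{gather}
Both $\Delta$ and $\Delta T$ are harmonic. Indeed their Laplacians are
anti-invariant, hence divisible by $\Delta$, and $\Omega$ has no linear
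invariants. Applying $\Delta(\partial)$ to the Weyl denominator formula at $0$
gives $[\Delta]=|\Omega|\Delta(\delta)$. Thus
\begin{equation}\label{e:norms}
e_s(\xi)=\frac{\Delta(\xi)^2e^{-|\xi|^2/2s}}{(2\pi s)^{r/2}s^m\Delta(\delta)},
\qquad
I:=\int_{\mh_\C}|\Delta|^2e^{-s|z|^2}\,dz
=\frac{\pi^r|\Omega|\Delta(\delta)}{s^{r+m}} .
\end{equation}
Let $\zeta\in\mh_\C$ be random with density $I^{-1}|\Delta(z)|^2e^{-s|z|^2}$. By
homogeneity, $s|\zeta|^2$ has the gamma distribution with shape $r+m\le D$. By
\eqref{e:fock},
\begin{equation}\label{e:Tnorm}
\E\,T(\Xi_s)^2=s^6\,\E|T(\zeta)|^2 .
\end{equation}
Our Taylor remainders will be bounded by
\[
B(z)=D|z|^2+\sum_j\E|\ip{\nu_j,z}|^4 .
\]

\begin{lemma}\label{l:ginibre}
If $s\ge D^2$, then $\|B(\zeta)\|_{L^4}\le CD^2/s$ and
$\|T(\zeta)\|_{L^8}\le CD/\sqrt s$. Moreover, for each $C_1>0$ there are
$\epsilon_1\in(0,1/10]$ and $C_2$, depending only on $C_1$, such that if
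$R=\epsilon_1/\sqrt D$ and $s\ge D^2/\epsilon_1^2$, then
\[
\E\bigl[e^{C_1(|T(\zeta)|+B(\zeta))}\,;\,|\zeta|\le2R\bigr]\le C_2 .
\]
\end{lemma}
\begin{proof}
The term $D|\zeta|^2$ has $L^4$ norm at most $CD^2/s$, and it is less than $1$
when $|\zeta|\le2R$. We can therefore ignore it.

We first lift $\zeta$ to $\mg_\C$, following Ginibre \cite{Ginibre} in the case
of matrices. Let $Z\in\mg_\C$ have density proportional to $e^{-s|Z|^2}$, and
let $\mb=\mh_\C\oplus\mn$ be a Borel subalgebra. The map
$G\times_{\exp\mh}\mb\to\mg_\C$ given by the adjoint action is generically
$|\Omega|$-to-one. Its real Jacobian at $z+n$ is a constant times
$|\det\ad(z+n)|_{\mg_\C/\mb}|^2=|\Delta(z)|^2$. So we can realize $Z$ as
$\Ad(g)(\zeta+n)$, where $g$, $\zeta$, and $n$ are independent, $g$ is uniform
in $G$, and $n\in\mn$ has density proportional to $e^{-s|n|^2}$.

In an orthonormal weight basis, $A_j(\zeta+n)$ is triangular with diagonal
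$A_j(\zeta)$. Passing to the diagonal does not increase a Schatten norm. Hence
\[
T(\zeta)=T(Z),\qquad
B(\zeta)-D|\zeta|^2\le S(Z)^4:=\sum_j\rho\bigl((A_j(Z)^*A_j(Z))^2\bigr).
\]
The function $S$ is a norm, and it satisfies
\begin{equation}\label{e:S}
S(Z)^4\le sD|Z|^4,\qquad \E S(Z)^4\le\frac{2D^2}s,\qquad
|\partial_YT(Z)|\le3\sqrt s\,|Y|\,S(Z)^2 .
\end{equation}
The first bound follows from \eqref{e:cas} and $\|A_j(Z)\|_2^2=v_j|Z|^2$. For
the second, Wick's formula and \eqref{e:cas} show that the $j$th term has mean
$2(v_jD/s)^2$. The third is the Cauchy--Schwarz inequality applied to
$3\sum_j\rho(A_j(Y)A_j(Z)^2)$.

By the first bound $S$ is $(sD)^{1/4}$-Lipschitz. Gaussian concentration then
shows that the variable $Q=\sqrt{s/D}\,(S(Z)-\E S(Z))_+^2$ satisfies
$\Pr[Q>u]\le e^{-u}$. Let $Z'$ be the point nearest to $Z$ in the ball of radius
$3R$ about $0$. Then $S(Z')\le S(Z)$ and $S(Z')^2\le9\epsilon_1^2\sqrt{s/D}$, so
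\begin{equation}\label{e:Q}
S(Z)^4\le\frac{16D^2}s+\frac{8D}sQ^2,\qquad
S(Z')^4\le16+72\epsilon_1^2Q .
\end{equation}
The first inequality gives $\|S(Z)^4\|_{L^4}\le CD^2/s$, and with it the bound
on $B$.

For $T$ we use the Maurey--Pisier inequality \cite[Th.~2.2]{Pisier}. It says
that if $f$ is real, integrable, and locally Lipschitz, $\Psi$ is convex, and
$Z^*$ is an independent copy of the Gaussian vector $Z$, then
\[
\E\Psi(f(Z)-\E f(Z))\le\E\Psi\bigl(\tfrac\pi2\,\partial_{Z^*}f(Z)\bigr).
\]
Let $f$ be the real or imaginary part of $T(Z)$ or of $T(Z')$. Each of these
functions is odd, so it has mean $0$. The map $Z\mapsto Z'$ is $1$-Lipschitz.
So by \eqref{e:S}, given $Z$, the derivative $\partial_{Z^*}f(Z)$ is a centered
Gaussian with variance at most $\frac92S(Z)^4$ or $\frac92S(Z')^4$,
respectively. Taking $\Psi$ to be a power or an exponential gives
\[
\E|T(Z)|^8\le C\,\E S(Z)^{16},\qquad
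\E e^{2C_1|T(Z')|}\le4\,\E e^{CC_1^2S(Z')^4}.
\]
The first of these is the bound on $T$. By the second, \eqref{e:Q}, and
Cauchy--Schwarz, $\E e^{C_1(|T(Z')|+S(Z')^4)}$ is bounded once $\epsilon_1$ is
small in terms of $C_1$. Finally $\E|n|^2=m/s\le R^2/2$. So the event $|n|\le R$
has probability at least $1/2$, and it is independent of $\zeta$. On this event,
$|\zeta|\le2R$ implies $Z'=Z$. This proves the last assertion.
\end{proof}

\subsection{Lattice sums}

By \eqref{e:scales} and a comparison of volumes, at most $(2j+3)^r$ points of
$\Gamma$ have length less than $(j+1)D^{-1/4}$. Summing over $j\ge1$ gives
\begin{equation}\label{e:theta}
\sum_{0\ne\gamma\in\Gamma}e^{-u|\gamma|^2}\le2e^{-u/(2\sqrt D)}
\qquad(u\ge4D^{3/2}).
\end{equation}
Let $\bar e_s$ be the step function that equals $e_s(\xi)$ on the Voronoi cell
of each $\xi\in L$. The next lemma has a weaker hypothesis than
Theorem~\ref{th:local}, which will matter in Section~\ref{s:words}.

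\begin{lemma}\label{l:lattice}
Suppose that $s\ge C_0D^{3/2}$, with $C_0$ large. If $H$ is a real
$\Omega$-invariant polynomial of degree at most $6$, then
\begin{equation}\label{e:sample}
\tfrac12\,\E H(\Xi_s)^2\le\sum_{L_+}qH^2\le2\,\E H(\Xi_s)^2 .
\end{equation}
Moreover
\begin{equation}\label{e:step}
\int_\mC|\bar e_s-e_s|\le CD^{3/4}/\sqrt s .
\end{equation}
\end{lemma}
\begin{proof}
First let $H$ be any real polynomial of degree at most $m+6\le3D$, and put
$h=H^2e^{-|\xi|^2/2s}$. Shifting the contour gives
\[
\int h(\xi)e^{i\ip{\xi,\gamma}}\,d\xi
=e^{-s|\gamma|^2/2}\int H(\xi+is\gamma)^2e^{-|\xi|^2/2s}\,d\xi .
\]
The Hermite basis shows that $\partial_\gamma$ has norm at most
$|\gamma|\sqrt{3D/s}$ on the polynomials of degree at most $3D$ in
$L^2(e^{-|\xi|^2/2s})$. Since $H(\cdot+is\gamma)=e^{is\partial_\gamma}H$, the
right side has modulus at most
\[
\exp\bigl(-s|\gamma|^2/2+2|\gamma|\sqrt{3Ds}\bigr)\int h
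\le e^{-s|\gamma|^2/4}\int h\qquad(0\ne\gamma\in\Gamma).
\]
Poisson summation and \eqref{e:theta} now give, for every translate $L'$ of
$\Lambda$,
\begin{equation}\label{e:poisson}
\tfrac12\int h\le(\det\Lambda)\sum_{L'}h\le2\int h .
\end{equation}
Replacing $H$ by $\Delta H$ proves \eqref{e:sample}.

Write $e_s=f^2$, where $f$ is a multiple of $\Delta e^{-|\xi|^2/4s}$. Since
$\Delta$ is harmonic, $\nabla^2f=(|\xi|^2/4s^2-D/2s)f$. Since
$\E|\Xi_s|^2=sD$, it follows that
\begin{equation}\label{e:fisher}
\int_\mh f^2=|\Omega|,\qquad\int_\mh|\nabla f|^2=\frac{|\Omega|D}{4s}.
\end{equation}
The group $\Omega$ acts irreducibly on $\mh$, so
$\int(\partial_uf)^2=|u|^2|\Omega|D/(4rs)$. If $u$ is in the Voronoi cell of
$\Lambda$, then $|u|^2\le rb^2/4$, as one sees by rounding successively along
the simple roots. Write $f(\xi+u)-f(\xi)=\int_0^1\partial_uf(\xi+tu)\,dt$ and
apply \eqref{e:poisson} to get
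\[
(\det\Lambda)\sum_{\xi\in L}(f(\xi+u)-f(\xi))^2\le\frac{|\Omega|b^2D}{8s},\qquad
(\det\Lambda)\sum_{\xi\in L}(f(\xi+u)+f(\xi))^2\le8|\Omega| .
\]
Cauchy--Schwarz and an average over $u$ give
$\int_\mh|\bar e_s-e_s|\le|\Omega|\,b\sqrt{D/s}$. The integrand is
$\Omega$-invariant, so \eqref{e:step} follows from \eqref{e:scales}.
\end{proof}

\subsection{The complexified torus}

\begin{proof}[Proof of Theorem~\ref{th:local}]
We use two radii, $R=\epsilon_1/\sqrt D$ and $\eta=\epsilon_2/\sqrt D$, with
$\epsilon_2\le\epsilon_1\le1/10$. The absolute constants $\epsilon_1$,
$\epsilon_2$, and $C_0$ will be chosen in that order.

Let $\tilde P=q\,(1+T/6s^3)$. Divide $P$ and $\tilde P$ by
$\dim V_{\xi-\delta}=\Delta(\xi)/\Delta(\delta)$, and extend the results to
anti-invariant functions $p$ and $\tilde p$ on $L$. Put
\[
F(z)=\prod_j\phi_j(z)\prod_{\alpha\in\Phi_+}
\frac{\sin(\ip{\alpha,z}/2)}{\ip{\alpha,z}/2},\qquad
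\tilde F(z)=\Bigl(1-\frac{iT(z)}6\Bigr)e^{-s\ip{z,z}/2}.
\]
The Weyl character formula gives the first of the following identities. Poisson
summation, with \eqref{e:hecke} and \eqref{e:norms}, gives the second:
\[
\sum_{\xi\in L}p(\xi)e^{i\ip{\xi,z}}=i^m(\Delta F)(z),\qquad
\sum_{\xi\in L}\tilde p(\xi)e^{i\ip{\xi,z}}
=i^m\sum_{\gamma\in\Gamma}\chi_\gamma\,(\Delta\tilde F)(z+\gamma).
\]
Here $|\chi_\gamma|=1$ and $\chi_0=1$. Let $i^m\cE(z)$ be the difference of the
two sums, and let $\cV$ be the Voronoi cell of $\Gamma$. For each $y\in\mh$,
Parseval's identity says that
\[
\sum_{\xi\in L}(p-\tilde p)(\xi)^2e^{-2\ip{\xi,y}}
=\frac{\det\Lambda}{(2\pi)^r}\int_\cV|\cE(x+iy)|^2\,dx .
\]
Integrate this over $|y|\le\eta$ against $(2s/\pi)^{r/2}e^{-2s|y|^2}$. If $Y$
has that Gaussian density, then the factor $e^{-2\ip{\xi,y}}$ integrates to
\[
e^{|\xi|^2/2s}\,\Pr\bigl[|Y-\xi/2s|\le\eta\bigr].
\]
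Since $\E|Y|^2=r/4s$, the probability is at least $1/2$ when $|\xi|\le s\eta$
and $C_0$ is large. Inserting the constants from \eqref{e:norms}, we find that
\begin{equation}\label{e:chi}
\sum_{\substack{\xi\in L_+\\|\xi|\le s\eta}}
\frac{(P-\tilde P)(\xi)^2}{q(\xi)}\le2\|\cE\|_*^2,\qquad
\|f\|_*^2:=\frac1I\int_\cV\int_{|y|\le\eta}|f(x+iy)|^2e^{-2s|y|^2}\,dy\,dx .
\end{equation}
This norm is suited to the variable $\zeta$, because
$|e^{-s\ip{z,z}/2}|^2e^{-2s|y|^2}=e^{-s|z|^2}$ for $z=x+iy$. We will show that
$\|\cE\|_*\le CD^2/s$. Write $\cE=\cE_1+\cE_2-\cE_3$, where
\[
\cE_1=1_{|x|\le R}\,\Delta(F-\tilde F),\qquad
\cE_2=1_{|x|>R}\,\Delta F,\qquad
\cE_3=1_{|x|>R}\,\Delta\tilde F
+\sum_{\gamma\ne0}\chi_\gamma(\Delta\tilde F)(\cdot+\gamma).
\]

\emph{The term $\cE_1$.} Here $|z|\le2R$, so $|\ip{\nu_j,z}|\le1/5$ and
$|\ip{\alpha,z}|\le2/5$. Taylor's theorem gives
\[
\log\phi_j(z)=-\frac{v_j}2\ip{z,z}-\frac i6\E\ip{\nu_j,z}^3
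+O\bigl(\E|\ip{\nu_j,z}|^4\bigr).
\]
The product over the roots has logarithm $O(K|z|^2)=O(D|z|^2)$. Hence
$Fe^{s\ip{z,z}/2}=e^\psi$ with $\psi=-iT/6+O(B)$, and
\[
|e^\psi-1+iT/6|\le C(B+|T|^2)\,e^{C(|T|+B)} .
\]
The constant $C$ in this inequality does not depend on $\epsilon_1$. We fix
$\epsilon_1$ by taking $C_1=4C$ in Lemma~\ref{l:ginibre}. That lemma and
Cauchy--Schwarz give
\[
\|\cE_1\|_*^2\le
\E\bigl[\,|e^{\psi(\zeta)}-1+iT(\zeta)/6|^2\,;\,|\zeta|\le2R\bigr]
\le C(D^2/s)^2 .
\]

\emph{The term $\cE_2$.} Here $d(x)=|x|$ and $|z|^2\le2|x|^2$. Since
$|(\sin w)/w|\le e^{(\operatorname{Im}w)^2/2}$, the product over the roots has
modulus at most $e^{K|y|^2/16}\le C$. Theorem~\ref{th:char} and the inequality
$1+v_jt\ge(1+t)^{v_j}$ give
\[
|F(z)|^2e^{-2s|y|^2}\le Ce^{2s\eta^2}(1+D|z|^2/2)^{-u},\qquad u=c_1s/D,
\]
where $c_1\le1$ is the constant in that theorem. Let $n=r+m$. The image of the
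measure $I^{-1}|\Delta|^2dz$ under $t=D|z|^2$ is $(s/D)^nt^{n-1}dt/(n-1)!$. When
$C_0$ is large we have $u\ge4n$, and the beta integral gives
\[
\int_0^\infty t^{n-1}(1+t/2)^{-u/2}\,dt
\le\frac{2^n(n-1)!}{(u/2-n)^n}\le(n-1)!\,(8/u)^n .
\]
Since $t\ge\epsilon_1^2$ on the support of $\cE_2$, it follows that
\[
\|\cE_2\|_*^2\le C\,(8/c_1)^D\,e^{2\epsilon_2^2s/D}\,
(1+\epsilon_1^2/2)^{-c_1s/2D}.
\]
We choose $\epsilon_2$ small and then $C_0$ large, so that this is at most
$Ce^{-cs/D}$.

\emph{The term $\cE_3$.} The gamma distribution satisfies
$\Pr[|\zeta|\ge t]\le2^De^{-st^2/2}$. So by Lemma~\ref{l:ginibre},
\[
\E\bigl[\,|1-iT(\zeta)/6|^2\,;\,|\zeta|\ge t\bigr]^{1/2}\le C\,2^{D/4}e^{-st^2/8}.
\]
If $x\in\cV$, then $|x+\gamma|\ge|\gamma|/2$. The triangle inequality and
\eqref{e:theta} give, for large $C_0$,
\[
\|\cE_3\|_*\le C\,2^{D/4}\Bigl(e^{-sR^2/8}
+\sum_{\gamma\ne0}e^{-s|\gamma|^2/32}\Bigr)\le Ce^{-cs/D}.
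\]

Since $e^{-cs/D}\le CD/s$, we have proved that $\|\cE\|_*\le CD^2/s$. By
\eqref{e:chi}, Cauchy--Schwarz, and $\sum_{L_+}q\le2$, the points with
$|\xi|\le s\eta$ contribute at most $CD^2/s$ to $\sum|P-\tilde P|$.

The remaining points contribute at most
$(s\eta)^{-2}\sum_{L_+}|\xi|^2(P+|\tilde P|)$. The Casimir operator has
normalized trace $sD$ on $\bigotimes_jW_j$, and $|\delta|^2\le(mb/2)^2\le D^3$.
Therefore
\begin{equation}\label{e:second}
\sum_{L_+}|\xi|^2P(\xi)=sD+|\delta|^2
\end{equation}
is at most $2sD$. Also $\sum|\xi|^2|\tilde P|\le CsD$ by Cauchy--Schwarz,
\eqref{e:sample}, \eqref{e:Tnorm}, and Lemma~\ref{l:ginibre}. So these points
contribute at most $CD/(s\eta^2)\le CD^2/s$ as well.
\end{proof}

\subsection{Total variation}

Let $\xi$ have law $P$, and assume that $s\ge C_0D^2$. A point $u$ of the
Voronoi cell of $\Lambda$ has $|\ip{u,\alpha^\vee}|\le1$ for every coroot. So
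the cell of a point of $L_+$ lies in the closure of $\mC$, and likewise for the
other chambers, while $e_s$ vanishes at the points of $L$ on the walls.
Theorem~\ref{th:local} and \eqref{e:step} therefore give
\begin{equation}\label{e:tv}
2\,\TV(\xi+U,\Xi_s)=\sum_{L_+}\frac{q\,|T|}{6s^3}
+O\Bigl(\frac{D^{3/4}}{\sqrt s}+\frac{D^2}s\Bigr).
\end{equation}
By \eqref{e:sample}, \eqref{e:Tnorm}, and Lemma~\ref{l:ginibre}, the right side
is at most $CD/\sqrt s$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Decompose $W$ into irreducible summands, and scale the inner product so that the
largest of their variances is $1$. Choose $W_1,\dots,W_N$ independently among
the summands, with probability proportional to dimension. The law of
$\lambda+\delta$ is the average of the corresponding laws $P$. Moreover
$\E v_j=1/\beta$, and $\Xi=\Xi_{s_0}$ with $s_0=N/\beta$. We may assume that
$s_0\ge2C_0D^2$, since otherwise the theorem is trivial.

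The random sum $s=\sum v_j$ has mean $s_0$ and variance at most $s_0$, so
$\Pr[s<s_0/2]\le4/s_0$. When $s\ge s_0/2$ we use \eqref{e:tv}, together with
\[
\TV(\Xi_s,\Xi_{s_0})\le C\sqrt D\,|s/s_0-1|,
\]
which follows from Pinsker's inequality for the two Gaussian measures on $\mg$.
Averaging gives
\[
\TV(\lambda+\delta+U,\Xi)\le\frac4{s_0}+\frac{CD}{\sqrt{s_0}}
+C\sqrt{\frac D{s_0}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:half}]
Keep the same inner product. The density $e_{s_0}$ vanishes on the boundary of
$\mC$, and \eqref{e:fisher} gives $\int_\mC|\nabla e_{s_0}|\le\sqrt{D/s_0}$.
Hence the projection of $\Xi$ onto any line has density at most $\sqrt{D/s_0}$.
Also $|U|\le b\sqrt r/2\le C\sqrt D$. Now apply Theorem~\ref{th:main} to the two
half-spaces obtained by moving the boundary of $H$ by $C\sqrt D$ in either
direction.
\end{proof}

\section{Back to words}
\label{s:words}

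Let $\mg=\su(k)$ and $W=\C^k$. By Schur--Weyl duality and the RSK bijection
\cite{Stanley}, the vector $\xi$ in Theorem~\ref{th:words} has the law of the
vector $\lambda+\delta$ in Theorem~\ref{th:main}. This proves the upper bound in
Theorem~\ref{th:words}, and the limit for $t=0$. We now prove the other
assertions.

Put $\theta=N/k$ and $p_j(\xi)=\sum_a\xi_a^j$. The inner product in which $W$
has variance $1$ is $|\xi|^2=kp_2(\xi)$. Then $s=N$ and
\[
\frac{T(\xi)}{6s^3}=\frac{p_3(\xi)}{6\theta^2}.
\]
We need some standard facts about the traceless GUE matrix $M$. Wick's formula
gives
\begin{equation}\label{e:wick}
\E(\Tr M^3)^2=3(k^2-1)(k^2-4)/k .
\end{equation}
As $k\to\infty$, the following limits hold in distribution:
\begin{equation}\label{e:gue}
\frac{\|M\|}{\sqrt k}\to2,\qquad\frac{\Tr M^2}{k^2}\to1,\qquad
\frac{\Tr M^4}{k^3}\to2,\qquad\frac{\Tr M^3}{k^{3/2}}\to\mathcal N(0,3).
\end{equation}
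They follow from the norm limit, the semicircle law, and the central limit
theorem for polynomial statistics of an ordinary GUE matrix $X$
\cite[\S2.1]{AGZ}. Indeed we can take $M=X-(\Tr X)/k$, and then
$\Tr M^3=\Tr(X^3-3kX)+O(\sqrt k)$ in probability.

\subsection{The critical window}

Suppose that $k\to\infty$ and $k^3/\theta\to t^2$ with $0<t<\infty$. There is an
analogous transition from Wishart matrices to the GOE \cite{BDER,JL}. We expand
a likelihood ratio, as R\'acz and Richey \cite{RR} did to find the profile of
that transition.

Let $l_a=\lambda_a+k-a$, so that $l_a+\frac12=\theta+w_a$ with $w_a=\xi_a+k/2$.
The dimension formulas of Frobenius and Weyl, and equation~\eqref{e:norms}, give
\[
P(\xi)=\frac{N!\prod_{a<a'}(\xi_a-\xi_{a'})^2}{k^N\prod_al_a!\,\prod_{j<k}j!},
\qquad
q(\xi)=\frac{\sqrt k\,\prod_{a<a'}(\xi_a-\xi_{a'})^2\,e^{-p_2/2\theta}}
{(2\pi)^{(k-1)/2}\,\theta^{(k^2-1)/2}\prod_{j<k}j!}.
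\]
Suppose that $\xi\in L_+$ and $\max_a|\xi_a|=O(k^2)$. Then all $l_a$ are
asymptotic to $\theta$. We use Stirling's formula in the form
$\log l!=(l+\frac12)\log(l+\frac12)-(l+\frac12)+\frac12\log2\pi+O(1/l)$. With
$h(x)=(1+x)\log(1+x)-x$, it gives
\[
\log\frac{P(\xi)}{q(\xi)}
=\frac{p_2}{2\theta}-\theta\sum_ah(w_a/\theta)+O(k/\theta).
\]
Since $h(x)=x^2/2-x^3/6+x^4/12+O(|x|^5)$ and $p_1=0$, this becomes
\begin{equation}\label{e:llr}
\log\frac{P(\xi)}{q(\xi)}=\frac{p_3}{6\theta^2}-\frac{k^3}{8\theta}
+\frac{kp_2}{4\theta^2}-\frac{p_4}{12\theta^3}+O(1/k).
\end{equation}

Let $\xi'$ be the point of $L$ nearest to $\Xi$. Since $N/D^{3/2}\to\infty$,
equation~\eqref{e:step} applies. It shows that $\xi'\in L_+$ with probability
tending to $1$, and that
\[
\tau(k,N)=\sum_{L_+}(q-P)_++o(1)
=\E\Bigl[\Bigl(1-\frac{P(\xi')}{q(\xi')}\Bigr)_+\,;\,\xi'\in L_+\Bigr]+o(1).
\]
By \eqref{e:gue}, $\max_a|\Xi_a|=O(k^2)$ with probability tending to $1$. Since
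$|\xi'_a-\Xi_a|\le1$, replacing $\xi'$ by $\Xi$ then changes the right side of
\eqref{e:llr} by $O(1/k)$. So by \eqref{e:gue} again, $\log(P(\xi')/q(\xi'))$
converges in distribution to a Gaussian $Y$ with
\[
\Var Y=\frac{t^2}{12},\qquad
\E Y=\Bigl(-\frac18+\frac14-\frac16\Bigr)t^2=-\frac{t^2}{24}.
\]
The function $(1-e^y)_+$ is bounded and continuous. Therefore
$\tau(k,N)\to\E(1-e^Y)_+=\erf\bigl(t/(4\sqrt6)\bigr)$.

\subsection{Short words}

Suppose that $k\to\infty$ and $N=o(k^4)$. We must show that $\tau(k,N)\to1$. By
passing to subsequences, we may assume either that $N\le k^{3/2}$ throughout or
that $N>k^{3/2}$ throughout.

In the first case $p_2$ separates the two laws. We always have
$p_2(\xi)\ge p_2(\delta)=k(k^2-1)/12$ and $|U_a|\le1$, so $p_2(\xi+U)\ge ck^3$
for large $k$. On the other hand $\E p_2(\Xi)\le Nk=o(k^3)$.

In the second case we use $p_3$. Let $c_\square$ be the content of a box of
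$\lambda$, that is, its column minus its row. Adding the boxes one at a time
gives
\[
p_3(\xi)=\sum_a(\delta_a-\theta)^3
+\sum_{\square\in\lambda}\Bigl(3\bigl(c_\square+\tfrac k2-\theta\bigr)^2+\tfrac14\Bigr).
\]
Let $\Theta_j$ be the sum of all $j$-cycles in the symmetric group, acting on
$W^{\otimes N}$. On the summand of shape $\lambda$, the operators $\Theta_2$ and
$\Theta_3$ are the scalars $\sum c_\square$ and $\sum c_\square^2-\binom N2$
\cite{Jucys}. A $j$-cycle has normalized trace $k^{1-j}$, so
\[
\E\sum c_\square=\frac1k\binom N2,\qquad
\E\sum c_\square^2=\binom N2+\frac2{k^2}\binom N3 .
\]
Substituting, we obtain
\[
\E p_3(\xi)=\frac{N(k^2-1)(k^2-4)}{2k^2}.
\]

For the variance, associate to each pair $J$ of positions the operator $O_J$
equal to their transposition minus $1/k$. For each triple $J$, let $O_J$ be the
sum of the two $3$-cycles on $J$, minus $2/k^2$, minus $2/k$ times the sum of
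$O_{J'}$ over the three pairs $J'\subset J$. The partial trace of $O_J$ over any
position in $J$ is zero. So these operators are orthogonal to each other and to
the identity, with $\|O_J\|_2\le1$ for pairs and $\|O_J\|_2\le2$ for triples. Up
to additive constants, $p_3(\xi)/3$ is the eigenvalue of
$\Theta_3+(k-2\theta)\Theta_2$, and hence of
\[
\sum_{|J|=3}O_J+\Bigl(k-\frac4k\Bigr)\sum_{|J|=2}O_J .
\]
Thus $\Var p_3(\xi)\le C(N^3+k^2N^2)=o(N^2k^4)$. The identity \eqref{e:second}
holds for every $N$, so
\[
\E|p_3(\xi+U)-p_3(\xi)|\le C(\E p_2(\xi)+k)\le C(Nk+k^3)=o(Nk^2).
\]
It follows that $p_3(\xi+U)/Nk^2\to1/2$ in probability. But
$\E p_3(\Xi)^2\le3N^3$ by \eqref{e:wick}, so $p_3(\Xi)/Nk^2\to0$ in probability.
Hence $\tau(k,N)\to1$.

\subsection{The lower bound}

Suppose that $\tau(k,N)/\min(1,k^2/\sqrt N)\to0$ along some sequence. Passing to
a subsequence, we may assume either that $k$ is constant, or that $k\to\infty$
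and $k^2/\sqrt N\to t\in[0,\infty]$. The last two subsections exclude $t>0$.

If $k\to\infty$ and $t=0$, then \eqref{e:tv} applies and its error term is
$o(k^2/\sqrt N)$. By hypercontractivity, the $L^4$ norm of a cubic polynomial in
Gaussian variables is at most $3^{3/2}$ times its $L^2$ norm. H\"older's
inequality, \eqref{e:sample}, and \eqref{e:wick} then give
\[
\sum_{L_+}q|p_3|\ge\frac{(\sum qp_3^2)^{3/2}}{(\sum qp_3^4)^{1/2}}\ge cN^{3/2}.
\]
So eventually $\tau(k,N)\ge cN^{3/2}/\theta^2=ck^2/\sqrt N$, a contradiction.

Finally suppose that $k$ is constant. Each $\tau(k,N)$ is positive because
$\xi+U$ is bounded, so $N\to\infty$. Choose a closed ball in $\mC$ on which
$\nabla e_1\ne0$. For large $N$, its dilate by $\sqrt N$ contains at least
$c_kN^{r/2}$ cells of $L$, where $c_k>0$ depends only on $k$. On each of them,
$e_N(\xi)=N^{-r/2}e_1(\xi/\sqrt N)$ has $L^1$ distance at least
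$c_kN^{-(r+1)/2}$ from every constant. The density of $\xi+U$ is constant on
cells, so $\tau(k,N)\ge c_k^2/(2\sqrt N)$. This contradiction completes the
proof of Theorem~\ref{th:words}.

\subsection{What is left}

The threshold $N\approx k^4$ is caused by the cubic form $T$. This form vanishes
if $W$ is self-dual, and it vanishes for every $W$ unless $\mg\cong\su(k)$ with
$k\ge3$. For irreducible $W$ with $T=0$, Theorem~\ref{th:local} gives the faster
rate $\sum|P-q|\le CD^2/N$. We have not shown that the power of $D$ in this
bound is the best one, and Lemma~\ref{l:lattice} suggests that it is not.

\begin{problem}
If $W$ is irreducible and $T=0$, is $\sum_{L_+}|P-q|\le CD^{3/2}/N$ whenever
$N\ge CD^{3/2}$?
\end{problem}

\end{document}
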